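\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}[thm]{Claim}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CutP}{\mathrm{CUT}^\square}
\newcommand{\CorP}{\mathrm{COR}^\square}
\newcommand{\K}{\mathrm{K}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ev}[2]{\langle #1,#2\rangle}

\title{Hardness of testing hypermetricity and of separating\\
  clique-web, gap and $\I_{mm22}$ Bell inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract:}
The hypermetric inequalities are a classical class of valid inequalities for the cut polytope. Testing whether a metric satisfies all of them has been known since 1993 to be in co-NP, but its complexity has remained open. We prove that it is co-NP-complete in the strong sense. More generally, for every fixed $t$ it is NP-hard to distinguish points which violate a pure hypermetric inequality from points which satisfy all gap inequalities, all clique-web inequalities and all valid inequalities with integer coefficients of absolute value at most $t$. The proof takes the node splitting by which Avis and Ito lifted the clique inequality, and applies it to a point. We also prove that separation of gap inequalities is $\Sigma_2^p$-complete, and that it is NP-complete to decide whether a given quantum correlation violates an $\I_{mm22}$ Bell inequality.
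\end{quote}

\section{Introduction}

Many classes of valid inequalities are known for the cut polytope $\CutP_N$~\cite{DL}. To use a class in a cutting-plane algorithm, or to certify with it that a metric is not $\ell_1$-embeddable, one has to solve its \emph{separation problem}: given a rational point, decide whether some member of the class is violated. Polynomial-time algorithms exist for the triangle, negative type and positive semidefinite inequalities, and for a few sparse classes such as the bicycle odd wheel inequalities~\cite{Ger}. For the hypermetric inequalities, neither a polynomial-time algorithm nor a hardness proof has been known~\cite[Section~28.3]{DL}. To our knowledge the same is true of the odd clique, rounded psd, clique-web and gap inequalities; see~\cite{Avis,GKL,Let} for discussions of these questions.

The closest results are the following. Avis and Grishukhin~\cite{AG} proved that testing hypermetricity is in co-NP. They also proved that testing the $(2s+1)$-gonal inequalities is co-NP-complete when $s$ is part of the input, and that finding the least $s$ for which one of them is violated is NP-hard. Avis and Tiwary~\cite{AT} reduced the clique problem to the separation of one special family of inequalities, indexed by sets of nodes. Hardness of a subclass does not pass to a larger class, because the points produced by the reduction may all violate other members of the larger class. For the gap inequalities of Laurent and Poljak~\cite{LP}, Galli, Kaparis and Letchford~\cite{GKL} gave a separation algorithm which takes doubly exponential time.

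Avis and Ito~\cite{AI} obtained new facets of the cut polytope by splitting the nodes of the clique inequality into blocks. They determined the coefficients of the lifted inequality from simple roots, such as a whole block together with one more node. We use this idea on points. We split the nodes into blocks of arbitrary size, average the roots common to all the liftings which we wish to allow, and move the average slightly. An inequality violated by the resulting point must be almost tight at each of these roots, so it is almost a lifting of a multiple of the clique inequality. The choice of a lifting then encodes an NP-complete problem.

In this way we will prove that testing hypermetricity is co-NP-complete. The same reduction covers all the other classes named above, as well as every class of valid inequalities with bounded integer coefficients which contains the pure hypermetric inequalities.

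We give two further results. First, separation of gap inequalities is complete for the second level $\Sigma_2^p$ of the polynomial hierarchy. Unless the hierarchy collapses, it is therefore harder than testing membership in the cut polytope itself. Second, it is NP-complete to decide whether a table of correlations violates one of the $\I_{mm22}$ Bell inequalities of Collins and Gisin~\cite{CG}, even if the table is produced by one entangled pair of qubits and shared randomness.

Section~\ref{sect:prelim} collects the definitions and the known results which we need. Section~\ref{sect:point} defines the point $\bm p(G,t)$ and describes the inequalities which it can violate. Section~\ref{sect:hyp} derives the hardness of testing hypermetricity. Section~\ref{sect:gap} treats gap inequalities and Section~\ref{sect:bell} treats Bell inequalities. The proofs of three claims are given in the appendices.

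\section{Preliminaries}\label{sect:prelim}

\subsection{Cut polytopes}

Our terminology follows Deza and Laurent~\cite{DL}. For a vector $\bm b$ and a set $S$ of indices we write $b(S)=\sum_{u\in S}b_u$.

\paragraph*{Definition}
Let $U$ be a set of $N-1$ nodes and let $\Z$ be one more node. The \emph{cut vector} of $S\subseteq U$ has a coordinate $x_{uv}$ for each pair of nodes of $U\cup\{\Z\}$, equal to $1$ if $S$ contains exactly one of $u,v$ and to $0$ otherwise. The convex hull of the cut vectors is $\CutP_N$.

The \emph{correlation vector} $\bm\pi(S)$ has coordinates $p_u$ and $p_{uv}$ for the nodes and pairs of nodes of $U$. They indicate whether $u\in S$ and whether $\{u,v\}\subseteq S$. The convex hull of these vectors is the \emph{correlation polytope} $\CorP(\K_U)$. The \emph{covariance mapping}
\[
  x_{\Z u}=p_u,\qquad x_{uv}=p_u+p_v-2p_{uv}
\]
is a linear isomorphism between the two polytopes. We use it to identify points and inequalities of the two spaces.

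A \emph{quadratic function} on the subsets of $U$ has a unique expression
\[
  F(S)=c_0-\sum_{u\in S}c_u+\sum_{\{u,v\}\subseteq S}c_{uv}.
\]
We put $\ev{F}{\bm p}=c_0-\sum c_up_u+\sum c_{uv}p_{uv}$. Every linear inequality can be written as $\ev{F}{\bm p}\ge0$. It is valid if and only if $F(S)\ge0$ for all $S$, and its \emph{roots} are the sets $S$ with $F(S)=0$.

We call the inequality \emph{$t$-bounded} if every $c_{uv}$ is an integer with $|c_{uv}|\le t$. The numbers $c_0$ and $c_u$ may be arbitrary reals. For an inequality $\sum a_{uv}x_{uv}\le a_0$, the function $F=\frac12(a_0-\sum a_{uv}x_{uv})$ has $c_{uv}=a_{uv}$ for $u,v\in U$. So the inequality is $t$-bounded whenever the $a_{uv}$ are integers in $[-t,t]$.

\paragraph*{Switching, collapsing and lifting}
\emph{Switching} by a set $S$ replaces $x_{uv}$ by $1-x_{uv}$ for all pairs separated by $S$. It maps $\CutP_N$ onto itself, and it changes the coefficients $a_{uv}$ of an inequality only in sign. \emph{Collapsing} a set of nodes of an inequality merges them into one node and adds up the coefficients of parallel edges. It preserves validity. An inequality is a \emph{lifting} of each of its collapses.

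\paragraph*{Hypermetric and gap inequalities}
For $\bm b\in\ZZ^{U\cup\{\Z\}}$ let $\sigma$ be the sum of its entries, and put $L(S)=\sigma-2b(S)$ and $\gamma=\min_{S\subseteq U}|L(S)|$. The \emph{gap inequality}~\cite{LP} defined by $\bm b$ is
\[
  \sum_{u<v}b_ub_vx_{uv}\le\frac{\sigma^2-\gamma^2}{4}.
\]
If $\sigma$ is odd, then $\gamma\ge1$, and replacing $\gamma$ by $1$ gives the \emph{rounded psd inequality}. These are the inequalities of Boros and Hammer~\cite{BH} for the correlation polytope. A rounded psd inequality is \emph{hypermetric} if $\sigma=1$, and it is an \emph{odd clique inequality} if all $b_u\in\{0,\pm1\}$. If both conditions hold, it is \emph{pure hypermetric}. A hypermetric inequality is \emph{$(2s+1)$-gonal} if $\sum|b_u|=2s+1$. A metric is \emph{hypermetric} if it satisfies all hypermetric inequalities.

At the cut vector of $S$, the left hand side of the gap inequality equals $b(S)(\sigma-b(S))=(\sigma^2-L(S)^2)/4$. Hence the gap inequality is the same as
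\begin{equation}\label{eq:gap}
  \ev{L^2}{\bm p}\ge\min_{S\subseteq U}L(S)^2 .
\end{equation}
By scaling and continuity, $\bm p$ satisfies all gap inequalities if and only if \eqref{eq:gap} holds for every real \emph{affine function} $L(S)=\ell_0+\ell(S)$. This form shows that the class is closed under switching. We call $\bm p$ \emph{positive semidefinite} if $\ev{L^2}{\bm p}\ge0$ for every affine $L$.

\paragraph*{Clique-web inequalities}
Let $r\ge0$, $Q\ge2$ and $P=Q+2r+1$. Arrange $P$ nodes with $b_u=1$ on a cycle, and take $Q$ further nodes with $b_u=-1$. Delete from $\sum b_ub_vx_{uv}\le0$ the terms for which $u$ and $v$ lie on the cycle at distance at most $r$. The result is the \emph{pure clique-web inequality}, and it is valid~\cite{Alon}. A general \emph{clique-web inequality} is obtained from it by collapsing disjoint intervals of the cycle, collapsing disjoint sets of the other $Q$ nodes, and adding nodes with zero coefficients~\cite[Chapter~29]{DL}. For $r=0$ these inequalities are hypermetric.

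\paragraph*{The clique inequality and its liftings}
For a set $K\subseteq U$ of $k\ge4$ nodes, the \emph{clique inequality} is
\begin{equation}\label{eq:clique}
  \sum_{u\in K}p_u-\sum_{\{u,v\}\subseteq K}p_{uv}\le1 .
\end{equation}
Its function is $F_K(S)=\frac12(|S\cap K|-1)(|S\cap K|-2)$, so its roots are the sets which meet $K$ in one or two nodes. It is the gap inequality with $b_u=1$ on $K$ and $b_\Z=3-k$, and switching by one node of $K$ makes it hypermetric. The inequalities $I(G,H)$ of Avis and Ito~\cite{AI} are liftings of \eqref{eq:clique} in which each node becomes a block of one or two nodes.

\subsection{Bell inequalities}

Suppose that two parties have measurements $\A_1,\dots,\A_n$ and $\B_1,\dots,\B_n$ with outcomes $0$ and $1$. A \emph{correlation table} lists the probabilities $p_{\A_i}$, $p_{\B_j}$ and $p_{\A_i\B_j}$ that the indicated measurements give $1$. A \emph{Bell inequality} is a linear inequality satisfied by the tables of all deterministic assignments of outcomes.

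Avis and Ito~\cite[Section~5]{AI} showed that, after outcomes and measurements are renamed, the $\I_{mm22}$ inequality is the following lifting of \eqref{eq:clique} with $k=m+1$:
\begin{equation}\label{eq:imm}
  p_{\A_1}+p_{\B_{m+1}}+\sum_{2\le i\le m}p_{\A_i\B_i}
  -\sum_{1\le i<j\le m+1}p_{\A_i\B_j}\le1 .
\end{equation}
We say that a table \emph{violates an $\I_{mm22}$ inequality} if it violates \eqref{eq:imm} for some $m$, some ordered choice of $m$ measurements of each party, and some naming of their outcomes.

\subsection{Complexity}

Besides the NP-completeness of graph 3-coloring, we use the following results.

\begin{thm}[\cite{AG}]\label{thm:conp}
Testing whether a rational metric is hypermetric is in co-NP.
\end{thm}

\begin{thm}[\cite{DDM}]\label{thm:miqp}
Deciding whether one rational quadratic inequality and a system of rational linear inequalities have a common integer solution is in NP.
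\end{thm}

\begin{thm}[Generalized subset sum~\cite{BKLPR}]\label{thm:gss}
Given $\bm\alpha\in\ZZ^g$, $\bm\beta\in\ZZ^h$ and $\theta\in\ZZ$ in binary, it is $\Sigma_2^p$-complete to decide whether there is $\bm y\in\{0,1\}^g$ such that $\bm\alpha\cdot\bm y+\bm\beta\cdot\bm z\ne\theta$ for all $\bm z\in\{0,1\}^h$.
\end{thm}

\section{Point $\bm p(G,t)$: Splitting the nodes of a clique}\label{sect:point}

In this section we construct a point from a graph, and we give a necessary and sufficient condition for it to violate a gap or clique-web inequality.

We begin with a construction which is used again in Section~\ref{sect:gap}. Assume $\{1,2,3\}\subseteq U$, and define the point $\bm q$ by
\[
  q_1=q_2=q_3=\tfrac12,\qquad q_{12}=q_{13}=q_{23}=\tfrac18,
\]
with all other coordinates zero. Let $\cT_0$ consist of the six nonempty proper subsets of $\{1,2,3\}$. For a family $\cT\supseteq\cT_0$ of subsets of $U$ and an integer $M\ge1$, put
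\[
  \bm p[\cT,M]=\frac{1}{1+M|\cT|}\Bigl(\bm q+M\sum_{T\in\cT}\bm\pi(T)\Bigr).
\]
This point violates the inequality with function $F$ if and only if
\begin{equation}\label{eq:viol}
  M\sum_{T\in\cT}F(T)<-\ev{F}{\bm q}.
\end{equation}
The average of $\bm\pi(T)$ over $\cT_0$ differs from $\bm q$ only in having $\frac16$ in place of $\frac18$. So every valid inequality satisfies
\begin{equation}\label{eq:q}
  -\ev{F}{\bm q}\le\tfrac1{24}(c_{12}+c_{13}+c_{23}).
\end{equation}

\begin{lem}\label{lem:sign}
The point $\bm p[\cT,M]$ is positive semidefinite. If it violates a gap inequality, then there is an affine function $L$ such that
\begin{enumerate}[(i)]
\item $|L(S)|\ge1$ for all $S\subseteq U$;
\item $|L(T)|<1+\frac1{2M}$ for all $T\in\cT$;
\item $L(\{a\})\le-1$ and $L(\{a,a'\})\ge1$ for all distinct $a,a'\in\{1,2,3\}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $L(S)=\ell_0+\ell(S)$ put $\mu=\ell_0+\frac12(\ell_1+\ell_2+\ell_3)$. Expanding both sides shows that
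\begin{equation}\label{eq:sos}
  \ev{L^2}{\bm q}=\mu^2+\frac18\sum_{1\le a<a'\le3}\bigl(L(\{a\})-L(\{a'\})\bigr)^2 .
\end{equation}
Thus $\bm q$ is positive semidefinite, and so is $\bm p[\cT,M]$.

Suppose that \eqref{eq:gap} fails for $L$. Then $\min|L(S)|>0$, and we scale $L$ so that this minimum is $1$. This gives (i). Now \eqref{eq:viol} with $F=L^2-1$ reads
\[
  M\sum_{T\in\cT}\bigl(L(T)^2-1\bigr)+\ev{L^2}{\bm q}<1 .
\]
All terms on the left are nonnegative. Hence $L(T)^2<1+1/M$, which gives (ii), and $\ev{L^2}{\bm q}<1$.

If the three numbers $L(\{a\})$ did not have the same sign, two of the differences in \eqref{eq:sos} would have absolute value at least $2$, and we would get $\ev{L^2}{\bm q}\ge1$. Replacing $L$ by $-L$ if necessary, we may assume that all three are at most $-1$. We also have $|\mu|<1$ by \eqref{eq:sos}. If $\{a,a',a''\}=\{1,2,3\}$, then $L(\{a,a'\})=2\mu-L(\{a''\})>-1$. So $L(\{a,a'\})\ge1$ by (i).
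\end{proof}

Next we choose $\cT$. An \emph{anchored graph} is a graph $G=(V,E)$ with a partition $V=V_1\cup\dots\cup V_k$ into $k\ge11$ nonempty stable sets, called \emph{blocks}, such that for $1\le a\le11$ we have $V_a=\{a\}$ and node $a$ is adjacent to all other nodes. The nodes $1,\dots,11$ are the \emph{anchors}. (Three anchors would suffice except for the clique-web inequalities.) A \emph{transversal clique} is a clique which meets every block.

Let $n=|V|$, and let $U$ be any finite set containing $V$. The family $\cT(G)$ consists of
\begin{itemize}
\item the blocks $V_i$;
\item the sets $V_i\cup\{u\}$ with $u\in V\setminus V_i$;
\item the sets $\{1,u,v\}$, where $u,v\in V$ are distinct and not adjacent.
\end{itemize}
It contains $\cT_0$. For an integer $t\ge1$ we define
\[
  \bm p(G,t)=\bm p[\cT(G),M],\qquad M=5n^3+t .
\]

For example, let $G$ be complete and $U=V$. Then $\cT(G)$ is the set of all roots of the clique inequality on $V$, and $\bm p(G,t)$ lies just beyond the barycenter of the corresponding face. In general we have the following.

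\begin{prop}\label{prop:yes}
If $K$ is a transversal clique of $G$, then $\bm p(G,t)$ violates the clique inequality on $K$.
\end{prop}

\begin{proof}
Every member of $\cT(G)$ meets $K$ in one or two nodes, so it is a root of $F_K$. Moreover $\ev{F_K}{\bm q}=1-\frac32+\frac38=-\frac18$. Hence \eqref{eq:viol} holds.
\end{proof}

The next lemma shows that an inequality which is almost tight on $\cT(G)$ is close to a lifting of a multiple of the clique inequality.

\begin{lem}\label{lem:lift}
Suppose that $F(S)\ge0$ for all $S$ and that $F(T)<\eta$ for all $T\in\cT(G)$. Then
\begin{enumerate}[(i)]
\item $\bigl|c_u-\sum_{v\in V_i}c_{uv}\bigr|<\eta$ for all $i$ and all $u\in V\setminus V_i$;
\item $c_{uv}>-2\eta$ for all distinct $u,v\in V$;
\item $c_{uv}<2\eta$ for all distinct nonadjacent $u,v\in V$.
\end{enumerate}
\end{lem}

\begin{proof}
The difference in (i) equals $F(V_i)-F(V_i\cup\{u\})$. For an anchor $a\notin\{u,v\}$ we have
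\[
  c_{uv}=F(\{a,u,v\})+F(\{a\})-F(\{a,u\})-F(\{a,v\}),
\]
and the last three sets belong to $\cT(G)$. This gives (ii). If $u$ and $v$ are not adjacent, we can take $a=1$. Then the first set also belongs to $\cT(G)$, which gives (iii).
\end{proof}

A \emph{$\tau$-fold clique} of $G$ is an assignment of nonnegative integers $w_u$ to the nodes and $c_{uv}$ to the pairs of nodes such that $c_{uv}=0$ for $uv\notin E$, and such that for all $i$
\[
  w(V_i)=\tau,\qquad \sum_{v\in V_i}c_{uv}=w_u\quad(u\in V\setminus V_i).
\]
A node of positive weight then has a neighbor of positive weight in every other block. In particular, the $1$-fold cliques correspond exactly to the transversal cliques.

\begin{thm}\label{thm:point}
Let $G$ be an anchored graph and $t\ge1$.
\begin{enumerate}[(i)]
\item The point $\bm p(G,t)$ violates a gap inequality if and only if $G$ has a transversal clique.
\item It violates a switching of a clique-web inequality if and only if $G$ has a transversal clique.
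\item If it violates a valid $t$-bounded inequality, then the coefficients $c_{uv}$ $(u,v\in V)$ of this inequality are those of a $\tau$-fold clique with $1\le\tau\le t$.
\end{enumerate}
\end{thm}

\begin{proof}
The ``if'' parts of (i) and (ii) follow from Proposition~\ref{prop:yes}.

For the ``only if'' part of (i), take $L$ as in Lemma~\ref{lem:sign}. Then $|L(T)|<2$ for all $T\in\cT(G)$. Define
\[
  K=\{1\}\cup\{u\in V\setminus\{1\}\mid L(\{1,u\})>0\}.
\]
If two nodes $u,v\in K$ were not adjacent, the set $\{1,u,v\}\in\cT(G)$ would satisfy
\[
  L(\{1,u,v\})=L(\{1,u\})+L(\{1,v\})-L(\{1\})\ge3 .
\]
So $K$ is a clique. Suppose that $K$ misses a block $V_i$. For $u\in V_i$ we then have $L(\{1,u\})\le-1$, and hence $\ell_u=L(\{1,u\})-L(\{1\})<\frac1{2M}$. We also have
\[
  \ell_0=L(\{1\})+L(\{2\})-L(\{1,2\})\le-3 .
\]
Therefore $L(V_i)<-3+\frac{n}{2M}<-2$, although $V_i\in\cT(G)$. This contradiction shows that $K$ is a transversal clique.

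Next we prove (iii). By \eqref{eq:viol} and \eqref{eq:q}, every $T\in\cT(G)$ satisfies $F(T)<\frac{t}{8M}<\frac12$. We apply Lemma~\ref{lem:lift} with $\eta=\frac12$. Since the $c_{uv}$ are integers, they are nonnegative on $V$ and vanish on nonadjacent pairs. For $u\in V\setminus V_i$, the sum $\sum_{v\in V_i}c_{uv}$ is the unique integer at distance less than $\frac12$ from $c_u$. It is thus independent of $i$, and we call it $w_u$.

For $i\ne j$, both $w(V_i)$ and $w(V_j)$ equal the sum of $c_{uv}$ over $V_i\times V_j$. So we have a $\tau$-fold clique, and $c_{aa'}=\tau$ for any two anchors $a,a'$. In particular $\tau\le t$. Finally, \eqref{eq:viol} and \eqref{eq:q} give $c_{12}+c_{13}+c_{23}>0$, so $\tau\ge1$.

The remaining part of (ii) is the following claim, which we derive from Lemma~\ref{lem:lift} in Appendix~\ref{apdx:cw}.

\begin{cl}\label{cl:cw}
If $\bm p(G,t)$ violates a switching of a clique-web inequality, then $G$ has a transversal clique.
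\end{cl}

With this claim the proof is complete.
\end{proof}

\section{Hardness of testing hypermetricity}\label{sect:hyp}

To apply Theorem~\ref{thm:point} we need graphs in which a $\tau$-fold clique with small $\tau$ is as hard to find as a transversal clique.

\begin{cl}\label{cl:color}
Fix $t\ge1$. From a graph $\Gamma$ one can construct in polynomial time an anchored graph $G$ with the following properties. If $\Gamma$ is 3-colorable, then $G$ has a transversal clique. Otherwise $G$ has no $\tau$-fold clique with $1\le\tau\le t$. For $t=1$, the number of nodes of $G$ is linear in that of $\Gamma$.
\end{cl}

The claim is an elementary relative of the combinatorial gap theorem of Barto and Kozik~\cite{BK}. A direct proof is given in Appendix~\ref{apdx:color}.

\begin{thm}\label{thm:main}
Fix $t\ge1$. From a graph $\Gamma$ one can compute in polynomial time an integer $N$ and a point $\bm x\in\RR^{\binom N2}$ with the following properties.
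\begin{enumerate}[(i)]
\item If $\Gamma$ is 3-colorable, then $\bm x$ violates a pure hypermetric inequality.
\item Otherwise $\bm x$ satisfies all gap inequalities, all switchings of clique-web inequalities, and all inequalities $\sum a_{uv}x_{uv}\le a_0$ valid for $\CutP_N$ in which the $a_{uv}$ are integers in $[-t,t]$.
\item In both cases $\bm x$ is positive semidefinite and satisfies the triangle inequalities. Its coordinates have a common denominator bounded by a polynomial in $N$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $G$ from Claim~\ref{cl:color}, and let $k$ be its number of blocks. Let $U=V\cup W$, where $W$ is a set of $k-3$ new nodes. Let $\bm x'$ be the image of $\bm p(G,t)$ under the covariance mapping, and let $\bm x$ be the switching of $\bm x'$ by $\{1\}$.

All coordinates of $\bm p(G,t)$ which involve $W$ are zero. Hence, in $\bm x'$, the nodes of $W$ are copies of $\Z$ at distance zero from it. Suppose that $K$ is a transversal clique. By Proposition~\ref{prop:yes}, $\bm x'$ violates $\sum b_ub_vx_{uv}\le2$, where $b_u=1$ on $K$ and $b_\Z=3-k$. The left hand side keeps its value if we put $b_\Z=0$ and $b_u=-1$ on $W$ instead. Switching by $\{1\}$ changes $b_1$ to $-1$ and the right hand side to $0$. So $\bm x$ violates a pure $(2k-3)$-gonal inequality, which proves (i).

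The three classes in (ii) are closed under switching, so (ii) follows from Theorem~\ref{thm:point} and Claim~\ref{cl:color}.

Positive semidefiniteness holds by Lemma~\ref{lem:sign} and is preserved by switching. By Theorem~\ref{thm:point}~(iii), a violated valid $1$-bounded inequality involves all eleven anchors. It is therefore not a switching of a triangle inequality. Finally, $8(1+M|\cT(G)|)$ is a common denominator, and $|\cT(G)|=O(n^2)$.
\end{proof}

Consider any class which contains the pure hypermetric inequalities and whose members are implied by the inequalities in (ii). By Theorem~\ref{thm:main}, its separation problem is strongly NP-hard. We record the main cases.

\begin{cor}\label{cor:hyp}
Testing whether a metric is hypermetric is co-NP-complete, even if the distances are positive integers bounded by a polynomial in the number of points.
\end{cor}

\begin{proof}
Membership in co-NP is Theorem~\ref{thm:conp}. For hardness we only have to remove the zero distances from the point $\bm x$ of Theorem~\ref{thm:main}. Let $\bar{\bm x}=(\frac12,\dots,\frac12)$ be the barycenter of $\CutP_N$. Put $D=1+M|\cT(G)|$ and $\varepsilon=1/(4kD)$, and replace $\bm x$ by $(1-\varepsilon)\bm x+\varepsilon\bar{\bm x}$.

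Every valid inequality which was satisfied remains satisfied. The inequality found in case (i) has slack $-1/(4D)$ at $\bm x$ and slack $(k-2)/2$ at $\bar{\bm x}$, so it remains violated. Since hypermetric inequalities are homogeneous, we may now clear the denominators.
\end{proof}

\begin{cor}\label{cor:classes}
Separation is strongly NP-complete for each of the classes of pure hypermetric, odd clique, hypermetric and rounded psd inequalities. It is strongly NP-hard for the gap inequalities, for the pure and the general clique-web inequalities with or without their switchings, and for the class of all valid inequalities with coefficients $a_{uv}\in\{0,\pm1\}$.
\end{cor}

\begin{proof}
Hardness follows from Theorem~\ref{thm:main}. Membership in NP is clear for the first two classes. For the next two, violation is one strict quadratic inequality in the integer vector $\bm b$, together with the condition $\sigma=1$, or $\sigma=2s+1$ for an integer $s$. After clearing denominators the inequality can be made non-strict, and Theorem~\ref{thm:miqp} applies.
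\end{proof}

Through Assouad's correspondence between hypermetrics and empty spheres in lattices~\cite{Ass}, Corollary~\ref{cor:hyp} has a geometric form.

\begin{cor}
Given the Gram matrix of a basis of a lattice, it is co-NP-complete to decide whether the sphere through the origin and the basis vectors has no lattice point in its interior.
\end{cor}

\begin{proof}
Let $\bm p$ correspond to the point $(1-\varepsilon)\bm x+\varepsilon\bar{\bm x}$ above, and put $p_{uu}=p_u$. The matrix $(p_{uv})_{u,v\in U}$ is positive definite, because the matrix of $\bm x$ is positive semidefinite and that of $\bar{\bm x}$ is positive definite. Take it as the Gram matrix.

The lattice point with coordinates $\bm b\in\ZZ^U$ is inside the sphere if and only if $\sum_{u,v}b_ub_vp_{uv}<\sum_ub_up_{uu}$. This says that the hypermetric inequality with $b_\Z=1-b(U)$ is violated, since its slack at the cut $S$ is $b(S)(b(S)-1)$. Membership in co-NP follows from Theorem~\ref{thm:miqp}.
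\end{proof}

The reduction also gives finer lower bounds. For $t=1$, the number $N$ is linear in the number of nodes of $\Gamma$. The exponential time hypothesis excludes subexponential algorithms for 3-coloring~\cite{IPZ}, so it also excludes testing hypermetricity in time $2^{o(N)}$.

Alternatively, take as blocks the anchors and $\kappa$ copies of the node set of $\Gamma$, and join nodes in different copies when they are adjacent in $\Gamma$. The proof of Theorem~\ref{thm:main} then gives a point which violates a pure $(2\kappa+19)$-gonal inequality if $\Gamma$ has a clique of size $\kappa$, and which is hypermetric otherwise. The clique problem is W[1]-hard~\cite{DF}. Hence so is separation of the $(2s+1)$-gonal inequalities with parameter $s$.

Some restriction on the inequalities in Theorem~\ref{thm:main}~(ii) is needed. Membership in $\CutP_N$ is in NP by Carath\'eodory's theorem, so the conclusion there cannot be strengthened to $\bm x\in\CutP_N$ unless NP equals co-NP.

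\section{Exact complexity of separating gap inequalities}\label{sect:gap}

The right hand side of a gap inequality is itself defined by a minimization over all cuts. In this section we show that this raises the separation problem by one level in the polynomial hierarchy.

Let $J$ be a finite set and $\cC$ a family of subsets of $J$. A \emph{solution} of $(J,\cC)$ is a real vector $\bm\xi\in\RR^J$ with $\xi(C)\in\{0,1\}$ for all $C\in\cC$. For example, every unit vector is a solution. We encode an instance of Theorem~\ref{thm:gss} in the solutions which are not integral. The construction is given in Appendix~\ref{apdx:system}.

\begin{cl}\label{cl:system}
From $(\bm\alpha,\bm\beta,\theta)$ one can construct in polynomial time a pair $(J,\cC)$ and distinct elements $j_0,\dots,j_g\in J$ with the following properties.
\begin{enumerate}[(i)]
\item The linear map $\bm\xi\mapsto(\xi(C))_{C\in\cC}$ is injective.
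\item The non-integral solutions can be listed as $\bm\xi^{\bm z}$, $\bm z\in\{0,1\}^h$, in such a way that
\[
  \xi^{\bm z}_{j_0}=\tfrac12+3(\bm\beta\cdot\bm z-\theta),\qquad
  \xi^{\bm z}_{j_i}=3\alpha_i\quad(1\le i\le g),\qquad
  \sum_{j\in J}|\xi^{\bm z}_j|\le2^{|J|}.
\]
\end{enumerate}
\end{cl}

We take the members of $\cC$ as nodes and put $U=\{1,2,3\}\cup\cC$. For $j\in J$ let $R_j=\{C\in\cC\mid j\in C\}$. By (i), the incidence vectors $\chi(R_j)$ are linearly independent. If $R\subseteq\cC$ and $\chi(R)=\sum_j\xi_j\chi(R_j)$, then $\bm\xi$ is a solution, and every solution arises in this way.

Let $J'=J\setminus\{j_0,\dots,j_g\}$. We define
\[
  \cT'=\cT_0\cup\{R_j\cup\{1\}\mid j\in J\}\cup\{R_{j_0}\}
       \cup\{R_j\cup\{1,2\}\mid j\in J'\}
\]
and $\bm p'=\bm p[\cT',2^{|J|+1}]$. This point can be computed in polynomial time.

\begin{prop}\label{prop:gap}
The point $\bm p'$ violates a gap inequality if and only if there is $\bm y\in\{0,1\}^g$ such that $\bm\alpha\cdot\bm y+\bm\beta\cdot\bm z\ne\theta$ for all $\bm z\in\{0,1\}^h$.
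\end{prop}

\begin{proof}
With $\bm y\in\{0,1\}^g$ we associate $\bm\lambda\in\{0,1\}^J$, where $\lambda_{j_0}=1$, $\lambda_{j_i}=y_i$ for $1\le i\le g$, and $\lambda_j=0$ on $J'$. Then
\begin{equation}\label{eq:hidden}
  \bm\lambda\cdot\bm\xi^{\bm z}=\tfrac12+3(\bm\alpha\cdot\bm y+\bm\beta\cdot\bm z-\theta).
\end{equation}

First suppose that $\bm y$ has the stated property. By linear independence there is $\bm f\in\RR^{\cC}$ with $f(R_j)=\lambda_j$ for all $j$. There is also a vector which is orthogonal to all $\chi(R_j)$ but to no $0/1$ vector outside their span. After adding a large multiple of it to $\bm f$, we have $|f(R)|\ge2$ whenever $\chi(R)$ is outside the span.

If $\chi(R)$ is in the span, then $f(R)=\bm\lambda\cdot\bm\xi$ for a solution $\bm\xi$. This number is an integer if $\bm\xi$ is integral, and otherwise its absolute value is at least $\frac52$ by \eqref{eq:hidden}. So for every $R\subseteq\cC$, either $f(R)$ is an integer or $|f(R)|\ge2$. It follows that
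\[
  L(S)=2\,|S\cap\{1,2,3\}|-3+2f(S\cap\cC)
\]
satisfies $|L(S)|\ge1$ for all $S$. We have $L=\pm1$ on $\cT'$, and $\ev{L^2}{\bm q}=0$ by \eqref{eq:sos}. Hence $\ev{L^2}{\bm p'}<1$, and \eqref{eq:gap} fails.

Conversely, suppose that a gap inequality is violated. Take $L$ as in Lemma~\ref{lem:sign}, and put $\eta=2^{-|J|-2}$. Then $1\le|L(T)|<1+\eta$ for $T\in\cT'$, and $\ell_1,\ell_2\ge2$ by part (iii) of the lemma. Let $\lambda_j=1$ if $L(R_j\cup\{1\})>0$, and $\lambda_j=0$ otherwise. Since $\ell(R_j)=L(R_j\cup\{1\})-L(\{1\})$, we have
\[
  |\ell(R_j)-2\lambda_j|<2\eta\qquad(j\in J).
\]
If $\lambda_{j_0}=0$, then $L(R_{j_0})\le-1-\ell_1\le-3$. If $\lambda_j=1$ for some $j\in J'$, then $L(R_j\cup\{1,2\})\ge1+\ell_2\ge3$. Both are impossible, so $\bm\lambda$ is associated with some $\bm y$.

Assume that $\bm\alpha\cdot\bm y+\bm\beta\cdot\bm z=\theta$ for some $\bm z$, and let $R$ be the set with $\chi(R)=\sum_j\xi^{\bm z}_j\chi(R_j)$. By \eqref{eq:hidden} we have $2\bm\lambda\cdot\bm\xi^{\bm z}=1$. Therefore
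\[
  |L(R\cup\{1\})|
  =\Bigl|L(\{1\})+1+\sum_j\xi^{\bm z}_j\bigl(\ell(R_j)-2\lambda_j\bigr)\Bigr|
  \le\eta+2^{|J|+1}\eta<1 .
\]
This contradicts Lemma~\ref{lem:sign}~(i), so $\bm y$ has the stated property.
\end{proof}

\begin{thm}\label{thm:gap}
Deciding whether a rational point violates a gap inequality is $\Sigma_2^p$-complete.
\end{thm}

\begin{proof}
Hardness follows from Theorem~\ref{thm:gss} and Proposition~\ref{prop:gap}.

For membership, we first test in polynomial time whether the given point $\bm p$ is positive semidefinite. If it is not, it violates a gap inequality. If it is, the quadratic form $\Phi(L)=\ev{L^2}{\bm p}$ is convex. A gap inequality is then violated if and only if there is an affine $L$ with $\Phi(L)<1$ and $|L(S)|\ge1$ for all $S$. It remains to show that $L$ can be chosen rational and of polynomial size.

Fix the signs $s(S)$ of one such function, and consider the polyhedron
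\[
  \Pi=\{L\mid s(S)L(S)\ge1\text{ for all }S\subseteq U\}.
\]
It contains no line. A quadratic function which is bounded below on a polyhedron attains its minimum there. Choose a minimizer $L^*$ of $\Phi$ on $\Pi$ with as many tight constraints as possible, and let $\Lambda$ be the affine space on which these constraints are tight.

A neighborhood of $L^*$ in $\Lambda$ lies in $\Pi$, so by convexity $L^*$ minimizes $\Phi$ on $\Lambda$. It is the only minimizer on $\Lambda$. Otherwise $\Phi$ would be constant on a line in $\Lambda$ through $L^*$, and a point where this line leaves $\Pi$ would be a minimizer with one more tight constraint.

The space $\Lambda$ is defined by at most $|U|+1$ independent equations with coefficients $0,\pm1$. Thus $L^*$ and its Lagrange multipliers form the unique solution of a rational linear system of polynomial size. Hence $L^*$ is rational and of polynomial size.
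\end{proof}

In particular, gap inequalities can be separated in polynomial space and in time exponential in a polynomial of the input size. This improves the doubly exponential bound of~\cite{GKL}.

\section{Hardness of testing the $\I_{mm22}$ Bell inequalities}\label{sect:bell}

In this section we transfer Theorem~\ref{thm:point} to correlation tables. We split every node once more, into one measurement for each party.

Fix $t\ge1$. Let $G$ be the graph given by Claim~\ref{cl:color} for the bound $2t$, and let $\bm p=\bm p(G,2t)$ with $U=V$. Define a table $\hat{\bm p}$ for measurements $\A_u,\B_u$ $(u\in V)$ by
\[
  \hat p_{\A_u}=\hat p_{\B_u}=\hat p_{\A_u\B_u}=p_u,\qquad
  \hat p_{\A_u\B_v}=p_{uv}\quad(u\ne v).
\]

The map $\bm p\mapsto\hat{\bm p}$ is linear, and it sends each $\bm\pi(T)$ to a deterministic table. It sends $\bm q$ to a table familiar from expositions of Bell's theorem~\cite{Mer}. To realize that table, let $P_1,P_2,P_3$ be the projections onto three lines of $\RR^2$ at angles of $60^\circ$, and let $P_u=0$ for all other $u$. If both parties use these projections on the state $(|00\rangle+|11\rangle)/\sqrt2$, the probabilities are $\frac12\operatorname{tr}P_u$ and $\frac12\operatorname{tr}P_uP_v$. These are the entries of $\hat{\bm q}$. So $\hat{\bm p}$ is realized by one maximally entangled pair of qubits and shared randomness.

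Suppose that $\Gamma$ is 3-colorable, and let $K=\{u_1,\dots,u_k\}$ be a transversal clique. In \eqref{eq:imm} take $m=k-1$, and use $\A_{u_i}$ as $\A_i$ and $\B_{u_j}$ as $\B_j$. The left hand side at $\hat{\bm p}$ equals the left hand side of \eqref{eq:clique} at $\bm p$. By Proposition~\ref{prop:yes}, it exceeds $1$.

Suppose that $\Gamma$ is not 3-colorable, and consider a Bell inequality in which the coefficients of the $p_{\A_u\B_v}$ are integers in $[-t,t]$. Composing it with the map $\bm p\mapsto\hat{\bm p}$ collapses each pair $\{\A_u,\B_u\}$. The result is a valid $2t$-bounded inequality for $\CorP(\K_V)$, which $\bm p$ satisfies by Theorem~\ref{thm:point}~(iii) and Claim~\ref{cl:color}. Hence $\hat{\bm p}$ satisfies the Bell inequality.

In every renaming of an $\I_{mm22}$ inequality the joint probabilities have coefficients $0,\pm1$, and a violated renaming is a certificate of polynomial size. We have thus proved the following.

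\begin{thm}\label{thm:bell}
It is NP-complete to decide whether a rational correlation table violates an $\I_{mm22}$ inequality. For every fixed $t\ge1$, it is NP-hard to distinguish tables which violate an $\I_{mm22}$ inequality from tables which satisfy every Bell inequality whose joint probabilities have integer coefficients in $[-t,t]$. Hardness holds even for tables given together with a realization by one maximally entangled pair of qubits and shared randomness.
\end{thm}

\appendix

\section{Proof of Claim~\ref{cl:cw}}\label{apdx:cw}

\begin{proof}
Let $F$ be the function of the violated inequality. By \eqref{eq:viol} and \eqref{eq:q}, we can scale $F$ so that $\max\{c_{12},c_{13},c_{23}\}=1$. Lemma~\ref{lem:lift} then applies with $\eta=1/(8M)\le1/(40n^3)$.

By part (i) of the lemma, $|c_a-c_{aa'}|<\eta$ for any two anchors $a,a'$. Since one of the $c_{aa'}$ equals $1$, it follows that for all anchors $a,a'$ and all $i>11$,
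\begin{equation}\label{eq:near}
  |c_a-1|<3\eta,\qquad |c_{aa'}-1|<4\eta,\qquad
  \Bigl|\sum_{u\in V_i}c_{1u}-1\Bigr|<4\eta .
\end{equation}

Each node $u$ arises by collapsing some number of nodes, possibly zero, of a pure clique-web inequality. Let $\omega_u$ be this number multiplied by a common positive factor. For a suitable factor we have $|c_{uv}|\le\omega_u\omega_v$ for all $u,v\in V$. Call $u$ and $v$ \emph{far} unless they are two intervals at distance at most $r$ on the cycle. For far nodes we have $|c_{uv}|=\omega_u\omega_v$.

We show that there are three pairwise far anchors such that every other node is far from one of them. This is clear if three of the anchors are not intervals. Otherwise nine anchors are intervals, say $I_1,\dots,I_9$ in cyclic order. By \eqref{eq:near} the coefficient between $I_2$ and $I_3$ is not zero, so $I_2\cup I_3$ contains two points at distance more than $r$. Hence the arc between $I_1$ and $I_4$ has length more than $r$. The same holds for the arc between $I_4$ and $I_7$ and for the arc between $I_7$ and $I_1$. Thus $I_1,I_4,I_7$ are pairwise far. Any other interval lies in one of the three arcs, and it is far from the anchor opposite to that arc.

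Let $a,a',a''$ be these three anchors in any order. By \eqref{eq:near},
\[
  \omega_a^2=\frac{c_{aa'}c_{aa''}}{c_{a'a''}}\ge(1-4\eta)^3,
  \qquad\text{so}\qquad \omega_a\ge1-6\eta .
\]
Let $i>11$ and $u\in V_i$, and choose $a$ among the three so that it is far from $u$. By parts (ii) and (i) of Lemma~\ref{lem:lift},
\[
  (1-6\eta)\,\omega_u\le|c_{au}|\le c_{au}+4\eta\le c_{1u}+6\eta .
\]
We sum over $u\in V_i$ and use \eqref{eq:near} and $|V_i|\le n-11$. This gives $(1-6\eta)\,\omega(V_i)\le1+6(n-1)\eta$, and hence $\omega(V_i)\le1+7n\eta$.

For distinct $i,j>11$, Lemma~\ref{lem:lift}~(i) and \eqref{eq:near} also give
\begin{equation}\label{eq:mass}
  \sum_{u\in V_i}\sum_{v\in V_j}c_{uv}\ge\sum_{u\in V_i}(c_{1u}-2\eta)\ge1-2n\eta .
\end{equation}
So the nonnegative numbers $\omega_u\omega_v-c_{uv}$, for $u\in V_i$ and $v\in V_j$, have sum at most $(1+7n\eta)^2-1+2n\eta\le17n\eta$.

For each $i>11$ choose $u_i\in V_i$ with the largest $\omega_{u_i}$. By \eqref{eq:mass} we have $\omega_{u_i}\omega_{u_j}\ge1/(2n^2)$. Therefore
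\[
  c_{u_iu_j}\ge\frac1{2n^2}-17n\eta\ge3n\eta>2\eta .
\]
By Lemma~\ref{lem:lift}~(iii), the nodes $u_i$ are pairwise adjacent. Together with the anchors they form a transversal clique.
\end{proof}

\section{Proof of Claim~\ref{cl:color}}\label{apdx:color}

\begin{proof}
Put $\rho=\lfloor\log_2t\rfloor+1$. By adding isolated nodes we may assume that $\Gamma$ has more than $\rho$ nodes. For every set $X$ of nodes of $\Gamma$ with $1\le|X|\le\rho$, let the block $V_X$ consist of all maps from $X$ to the three colors. Join $\varphi\in V_X$ and $\psi\in V_Y$, where $X\ne Y$, if both are restrictions of one proper coloring of the subgraph induced by $X\cup Y$. Then add the eleven anchors.

This graph $G$ has polynomial size for fixed $t$. For $t=1$ it has, besides the anchors, three nodes for each node of $\Gamma$. If $\Gamma$ has a proper 3-coloring, its restrictions and the anchors form a transversal clique.

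Conversely, suppose that $G$ has a $\tau$-fold clique with $1\le\tau\le t$. We regard anchor $1$ as the empty map, and put $V_\emptyset=\{1\}$. Let $|X|<\rho$ and $v\notin X$. The only possible neighbor in $V_X$ of a map $\psi\in V_{X\cup\{v\}}$ is its restriction $\varphi$, so $w_\psi=c_{\varphi\psi}$. Hence the weight of each $\varphi\in V_X$ is the sum of the weights of its three extensions to $X\cup\{v\}$.

Among the maps $\varphi$ whose domain $X$ satisfies $0<w_\varphi\le t/2^{|X|}$, choose one with $|X|$ largest. The empty map shows that such maps exist. Since $w_\varphi\ge1$, we have $|X|<\rho$. For each $v\notin X$, exactly one extension $\varphi_v$ of $\varphi$ to $X\cup\{v\}$ has positive weight. Indeed, if there were two, one of them would have weight at most $w_\varphi/2$, contrary to the choice of $\varphi$.

Let $v,v'\notin X$ be distinct. The node $\varphi_v$ has a neighbor of positive weight in $V_{X\cup\{v'\}}$. This neighbor extends $\varphi$, so it is $\varphi_{v'}$. Thus the union of all the maps $\varphi_v$ is proper on every set $X\cup\{v,v'\}$. Every edge of $\Gamma$ lies in such a set, so $\Gamma$ is 3-colorable.
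\end{proof}

\section{Proof of Claim~\ref{cl:system}}\label{apdx:system}

\begin{proof}
We call the elements of $J$ variables. We start with five variables $e_0,\dots,e_4$. We put into $\cC$ all ten pairs of them, and the four sets of four of them which contain $e_0$.

The sums over the pairs determine the five values, and twice each value lies in $\{-1,0,1,2\}$. If one value is not an integer, then none is, so all are $\pm\frac12$. In that case at most one value is negative, because no pair has sum $-1$. Each of the four larger sets contains a negative value, because its sum is not $2$. Hence the only non-integral possibility is
\begin{equation}\label{eq:half}
  \xi_{e_0}=-\tfrac12,\qquad \xi_{e_1}=\xi_{e_2}=\xi_{e_3}=\xi_{e_4}=\tfrac12,
\end{equation}
and it satisfies all fourteen conditions.

Next we add $h$ variables, and we put their singletons into $\cC$. Their values form an arbitrary vector $\bm z\in\{0,1\}^h$.

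All further variables are created by the following step. Choose a set $X$ of at most two existing variables other than $e_1$ and $e_2$. Add a new variable $j$, and put $X\cup\{j\}$ and $X\cup\{j,e_1,e_2\}$ into $\cC$.

The sum over the first of these sets determines $\xi_j$ from the earlier values, which proves (i). It also shows that $\xi_j$ is an integer if all earlier values are integers. So every non-integral solution satisfies \eqref{eq:half}. Under \eqref{eq:half} the two new sums differ by $1$, and they both lie in $\{0,1\}$ if and only if $\xi_j=-\xi(X)$. Therefore there is exactly one non-integral solution $\bm\xi^{\bm z}$ for each $\bm z$.

In these solutions one step can produce $0$, negate a value, or negate the sum of two values. So a bounded number of steps can copy, add or double values. By repeated doubling, polynomially many steps produce distinct variables $j_0,\dots,j_g$ with
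\[
  \xi^{\bm z}_{j_0}=(1-6\theta)\,\xi^{\bm z}_{e_3}+3\,\bm\beta\cdot\bm z,\qquad
  \xi^{\bm z}_{j_i}=6\alpha_i\,\xi^{\bm z}_{e_3}\quad(1\le i\le g).
\]
Since $\xi^{\bm z}_{e_3}=\frac12$, these are the required values. Finally, $\sum_j|\xi^{\bm z}_j|$ is at most $2^{5+h}$ before the first step, and each step at most doubles it. Hence it is at most $2^{|J|}$.
\end{proof}

\end{document}
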